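\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\done}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Sandpile Langevin equations at arbitrary couplings:\\
phase transition, self-organization and limits of universality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Langevin equations proposed for fixed-energy sandpiles couple an activity
field to a static conserved energy. They reduce to an ordinary elastic
interface only when their couplings obey one special relation. We treat all
positive couplings rigorously. On hypercubic lattices of any dimension we prove
that there is an active phase, that the absorbing phase extends strictly beyond
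the mean-field threshold, and that the slowly driven system settles between our
bounds for the two phases. We then show that the equations guarantee neither a
unique type of transition nor the equality of the driven and fixed-energy
densities. On expander graphs of large fixed degree, with a small diffusion
constant $D$ for the activity, the transition is discontinuous. It occurs at a
density $O(\sqrt{\log(1/D)})$, whereas the driven system has density
$D^{-1/2}$ up to logarithmic factors. Some open problems are listed.
\end{abstract}

\section*{Introduction}

A quarter of a century after it was set in motion, the idea that
self-organized criticality (SOC) \cite{btw,manna} is an absorbing-state
transition in disguise has still not come to rest. In the form given to it by
Mu\~noz, Dickman, Pastor-Satorras, Vespignani and Zapperi \cite{source,fes}, it
has two parts. First, a slowly driven stochastic sandpile should settle at the
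critical density of the corresponding fixed-energy sandpile (FES). Second, the
FES transition should be described by a pair of Langevin equations, whose
critical behavior is shared by every stochastic system with infinitely many
absorbing states and a static conserved field \cite{rpv}. Two questions can be
put to the equations themselves: (i) do they have an absorbing-state
transition, and do they self-organize when driven? (ii) is their form enough to
fix the nature of the transition and to make the two densities agree?

Much has been learned about particle models. The equality of densities fails
for deterministic sandpiles \cite{flw}. Absorbing and active phases have been
established for abelian stochastic sandpiles \cite{rs}. The equality of
densities has been proved for activated random walk on the line \cite{hjj} and
on the complete graph \cite{jkm}. All of these models are abelian.

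For the Langevin equations, now called conserved directed percolation, the
evidence is of another kind. They have been integrated numerically \cite{num}.
Le Doussal and Wiese \cite{ldw} mapped them exactly onto an elastic interface
in a random medium when the couplings lie on a special line, where the
no-passing rule \cite{middleton} replaces the abelian property. Off that line a
memory term appears and the no-passing rule is not available. The term has been
argued not to affect the universality class \cite{ldw}; see also \cite{js}. A
phase transition is known rigorously for the one-dimensional equation without
the conserved field \cite{mt}. We know of no such theorem for the coupled
equations at general couplings.

Here we prove two theorems. The first answers (i) positively, in every
dimension and for all positive couplings. The second answers (ii) negatively,
by exhibiting graphs of bounded degree on which the equations have a
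discontinuous transition and the two densities differ by an arbitrarily large
factor. These graphs are expanders. We do not decide whether the same failure
occurs on $\mathbb{Z}^d$.

\section*{Fixed-energy equations and absorbing states}

Take a finite connected regular graph with $N$ sites. Let $(Pf)_x$ be the
average of $f$ over the neighbors of $x$. Write $\nabla^2=P-1$,
$\av{f}=N^{-1}\sum_xf_x$ and $\|f\|=\av{f^2}^{1/2}$. The activity $\phi\ge0$
and the energy $E$ obey the It\^o equations
\begin{equation}\label{lan}
\begin{aligned}
d\phi_x&=(\mu\phi_x-b\phi_x^2+wE_x\phi_x+Dj_x)\,dt+\sigma\sqrt{\phi_x}\,dW_x,\\
dE_x&=\lambda j_x\,dt,\qquad j=(1-\epsilon)P\phi-\phi+\epsilon\nu .
\end{aligned}
\end{equation}
The $W_x$ are independent Brownian motions, and $b,D,w,\lambda,\sigma>0$.

For $\epsilon=\nu=0$ we have $j=\nabla^2\phi$, and (\ref{lan}) is the FES
system of \cite{source}. For $0<\epsilon<1$ and $\nu>0$ it is the {\em driven}
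system: a fraction $\epsilon$ of each site's output is lost, and every site
receives a supply $\epsilon\nu$. The supply enters both equations, as suggested
in \cite{ldw}, so it also seeds activity. The SOC limit is
$\nu,\epsilon\to0$.

We use the variables
\[
u=\mu+wE,\qquad \zeta=\av{u},\qquad \kappa=w\lambda,\qquad \beta=\kappa/D,
\qquad h_x(t)=\int_0^t\phi_x\,dr .
\]
Thus $\zeta$ is the energy density measured from its mean-field threshold, and
$h_x$ counts topplings. The special line of \cite{ldw} is $b=\beta$. Initial
data are deterministic, with uniform energy $u_x(0)=\zeta_0$. The driven system
starts from $u=\phi=0$.

\paragraph{Two identities.}
With $A=1-(1-\epsilon)P$, the energy equation integrates to
\begin{equation}\label{cons}
u=\zeta_0-\kappa A(h-\nu t),\qquad
\zeta=\zeta_0+\kappa\epsilon(\nu t-\av{h}).
\end{equation}
Put $M_x=\int\sqrt{\phi_x}\,dW_x$ and
$\mathcal H=\av{\phi}+\frac\kappa2\av{(h-\nu t)A(h-\nu t)}\ge0$. The term
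$\av{u\phi}$ cancels from $d\mathcal H$, leaving
\begin{equation}\label{energy}
d\mathcal H=\big[\zeta_0\av{\phi}+\nu(\zeta-\zeta_0)
+D\epsilon(\nu-\av{\phi})-b\av{\phi^2}\big]dt
+\frac{\sigma}{N}\sum_xdM_x .
\end{equation}
Equations (\ref{lan}) have a unique nonnegative solution up to explosion
\cite{yw}. Since $|\zeta-\zeta_0|^2\le2\kappa\mathcal H$, the drift of
$\mathcal H$ and the rate of its quadratic variation are bounded above by a
multiple of $1+\mathcal H$. So there is no explosion, all moments are finite on
bounded time intervals, and the stochastic integrals below have mean zero.

The martingales $M_x$ are orthogonal and have quadratic variations $h_x$. By
Knight's theorem \cite{ry}, $M_x=B_x(h_x)$ for {\em independent} Brownian
motions $B_x$, on an enlarged probability space if necessary. Define the
Ornstein--Uhlenbeck processes
\[
X^\gamma_x(y)=\sigma\int_0^ye^{-\gamma(y-y')}\,dB_x(y'),\qquad\gamma>0 .
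\]
At each site, $\Gamma=\phi-u/\gamma$ satisfies
\[
d\Gamma=[-\gamma\Gamma\phi+(\gamma-b)\phi^2+(D-\kappa/\gamma)j]\,dt
+\sigma\,dM .
\]
Solving this linear equation gives
\begin{equation}\label{key}
\phi-\frac u\gamma=\Big(\phi(0)-\frac{\zeta_0}\gamma\Big)e^{-\gamma h}
+X^\gamma(h)+\int_0^te^{-\gamma(h(t)-h(r))}
\Big[(\gamma-b)\phi^2+\Big(D-\frac\kappa\gamma\Big)j\Big]dr .
\end{equation}
For $\gamma=\beta$ this is the formula of Le Doussal and Wiese. We exploit the
freedom to choose $\gamma$. Let $\gamma_+=\max(b,\beta)$ and
$\gamma_-=\min(b,\beta)$. Because $j\ge-\phi$ and
$\int_0^te^{-\gamma(h(t)-h(r))}\phi\,dr\le1/\gamma$, each choice bounds the
memory term on one side:
\begin{align}
\gamma_+\phi&\ge u+(\gamma_+\phi(0)-\zeta_0)e^{-\gamma_+h}
+\gamma_+X^{\gamma_+}(h)-D,\label{low}\\
\gamma_-\phi&\le u+(\gamma_-\phi(0)-\zeta_0)e^{-\gamma_-h}
+\gamma_-X^{\gamma_-}(h)+\kappa/\gamma_- .\label{up}
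\end{align}
These inequalities concern a single solution and require no comparison
principle.

The variance of $X^\gamma(y_0)$ is at most $\sigma^2/2\gamma$, and for
$y\ge y_0$,
\begin{equation}\label{ou}
|X^\gamma(y)|\le|X^\gamma(y_0)|+2\sigma\sup_{y_0\le y'\le y}|B(y')-B(y_0)| .
\end{equation}
Hence the variables
$\xi_x(n)=\sup_{n\le y\le n+1}(|X^b_x(y)|+|X^\beta_x(y)|)$ satisfy
\begin{equation}\label{gauss}
\Ex\exp\big(c_0\xi_x(n)^2\big)\le2\qquad(n=0,1,2,\dots),
\end{equation}
where $c_0>0$ depends only on $\sigma$ and $\gamma_-$. We abbreviate
$\xi_x=\xi_x(\lfloor h_x\rfloor)$.

\paragraph{The phase diagram.}
For the rest of this section the graph is $(\mathbb Z/L\mathbb Z)^d$, with
$d\ge1$ and $L\ge3$. Constants $C$ do not depend on $L$, $\epsilon$, $\nu$ or
time. Let $G_m=(m+1-P)^{-1}_{00}$ be the Green function of the infinite
lattice, and define
\begin{equation}\label{zm}
\zeta_-=b\sup_{m,a>0}R(m,a),\qquad
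R(m,a)=\frac{\sigma^2G_m/2-a\sigma\sqrt{\beta/2}}
{D+2a|\beta-b|+\sigma^2G_m/(2am)} .
\end{equation}
Taking $a$ small shows that $\zeta_->0$.

\begin{theorem}
For every $d\ge1$ and all positive couplings there is $\zeta_+<\infty$,
independent of $L$, with the following properties.
\begin{itemize}
\item[(a)] In the FES with $\zeta<\zeta_-$, for every initial activity,
$\Ex\sum_xh_x(\infty)\le C(\zeta)\sum_x\phi_x(0)$.
\item[(b)] In the FES with $\zeta>\zeta_+$, for each $a>0$ there are $p>0$ and
$t_0$, independent of $L$, such that the following holds. If $\phi_o(0)\ge a$
at one site $o$, then with probability at least $p$ we have
$\sum_x\phi_x(t)\ge1$ at all times $t\ge t_0$ for which $\min_xh_x(t)\le e^N$.
If $\phi(0)\equiv a$ and $L$ is large, then $\Ex\av{\phi(t)}\ge p/2$ for
$t_0\le t\le e^{N/2}$.
\item[(c)] In the driven system with $\nu\le1$ and $N\ge\log(1/\epsilon)$, we
have $\Ex\zeta(t)\le\zeta_+$ for all $t$. Moreover, for every $\delta>0$ and
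all $\epsilon\le\epsilon_0(\delta)$,
\[
\liminf_{T\to\infty}\frac1T\int_0^T\Ex\zeta(t)\,dt\ge\zeta_--\delta .
\]
\end{itemize}
\end{theorem}

The bound (\ref{zm}) is informative for weak noise. Take $a=\sigma^{3/2}$, let
$\sigma\to0$, and then let $m\to0$. For $d\ge3$ this gives
$\zeta_-\ge(1-o(1))\,b\sigma^2G_0/2D$, so the threshold is shifted by at least
its one-loop value. For $d\le2$ it gives $\zeta_-/\sigma^2\to\infty$. The same
distinction between dimensions appears in the long-range contact process
\cite{bds}.

\paragraph{The absorbing phase.}
In (\ref{energy}) the density feeds $\mathcal H$ linearly in the activity,
while the loss is quadratic. The following lemma shows that the noise keeps the
loss proportional to the number of topplings, however sparse they are.

\begin{lemma}\label{fluct}
If $\zeta_0\ge0$ and $\epsilon\le m$, then
\[
R(m,a)\,\Ex\av{h(T)}\le\Ex\int_0^T\av{\phi^2}\,dt
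+\frac aD\big(\Ex\av{\phi(T)}+\av{\phi(0)}\big).
\]
\end{lemma}

\noindent{\em Proof.}
Let $k=(m+1-P)^{-1/2}$. Its power series in $P$ shows that it is symmetric,
with nonnegative entries and row sums $m^{-1/2}$. Also
$G:=\sum_yk_{xy}^2\ge G_m$, since return probabilities on the torus are at
least those on $\mathbb Z^d$.

Put $\psi=k\phi$, and define $F$ by $F(0)=0$ and $F'(s)=\min(s,a\sqrt m)$. By
It\^o's formula the drift of $\av{F(\psi)}$ is
\[
D\av{F'(\psi)\,kj}
+\frac{\sigma^2}{2N}\sum_{x,y}\mathbf 1\{\psi_x<a\sqrt m\}\,k_{xy}^2\phi_y
+\av{(kF'(\psi))(u-b\phi)\phi}.
\]
We bound the three terms from below.

For the first, $kj\ge-A\psi$. The function $s-F'(s)$ is nonnegative and
nondecreasing, and $A=(1-\epsilon)(1-P)+\epsilon$, so
$\av{F'(\psi)A\psi}\le\av{\psi A\psi}$. As $A\le m+1-P$, the first term is at
least $-D\av{\phi^2}$.

The matrix $(k_{xy}^2)$ has norm at most $G$, and
$\|\psi\|\le m^{-1/2}\|\phi\|$. The indicator is at least
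$1-\psi_x/(a\sqrt m)$. So the second term is at least
$\frac12\sigma^2G\,(\av{\phi}-\av{\phi^2}/(am))$. Since that term is also
nonnegative, we may replace $G$ by $G_m$.

In the third term $0\le kF'(\psi)\le a$. Write
$u-b\phi=(\beta-b)\phi-\beta(\phi-u/\beta)$, insert (\ref{key}) with
$\gamma=\beta$, and exchange the time integrals. At each site the negative part
satisfies
\[
\int_0^T(u-b\phi)_-\,\phi\,dt\le\phi(0)+2|\beta-b|\int_0^T\phi^2dt
+\beta\int_0^T|X^\beta(h)|\,\phi\,dt .
\]
It\^o's formula for $X^\beta(h)^2$ gives
$2\beta\,\Ex\int_0^TX^\beta(h)^2\phi\,dt\le\sigma^2\Ex h(T)$. By
Cauchy--Schwarz, the last term in the display has mean at most
$\sigma\sqrt{\beta/2}\,\Ex h(T)$.

Now integrate the drift and use $0\le\av{F(\psi)}\le a\av{\phi}$. Dividing by
the denominator of $R$, which is at least $D$, gives the lemma.\done

\noindent{\em Proof of Theorem 1(a).}
Let $y(T)=\Ex\av{h(T)}$. Cauchy--Schwarz and (\ref{energy}) give
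\begin{equation}\label{lin}
\frac{b\,y(T)^2}{T}\le b\,\Ex\int_0^T\av{\phi^2}\,dt
\le\av{\phi(0)}+\zeta y(T).
\end{equation}
This proves the claim for $\zeta<0$. It also shows that $y$ grows at most
linearly, whatever $\zeta$ is.

For $0\le\zeta<\zeta_-$, choose $m,a$ with $bR>\zeta$. Lemma~\ref{fluct} and
(\ref{lin}) yield $(bR-\zeta)\,y\le C(y'+\av{\phi(0)})$. If the nondecreasing
function $y$ ever exceeded $2C\av{\phi(0)}/(bR-\zeta)$, it would grow
exponentially from then on. This is impossible.\done

\paragraph{The active phase.}
The dynamics may select heights at which the noise in (\ref{low}) is unusually
negative. We limit this effect by counting height profiles through their
Laplacians. Counting arguments of this type were developed for interfaces among
random obstacles \cite{count}. Write $\av{\cdot}_S$ for the average over a set
$S$ of sites.

\begin{lemma}\label{count}
Fix a site $o$ and an integer $n_*\ge0$. There is a function $Z\ge0$ of the
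Brownian motions $B_x$, with $\Ex Z\le1$, such that
\[
\av{\xi(n)}_S^2\le C\log\big(2+\av{|\nabla^2n|}_S\big)
+\frac C{|S|}\log\big[(1+Z)(1+|\min n-n_*|)\big]
\]
for all connected sets $S\ni o$ and all fields $n$ of nonnegative integers with
$\nabla^2n=0$ outside $S$.
\end{lemma}

\noindent{\em Proof.}
A pair $(S,n)$ is determined by $S$, the integers $2d\nabla^2n_x$ for $x\in S$,
and $\min n$. There are at most $(2de)^s$ connected sets of size $s$ containing
$o$. For a suitable $C_0=C_0(d)$, the weights
\[
\pi(S,n)=C_0^{-|S|}(1+|\min n-n_*|)^{-2}\prod_{x\in S}(1+2d|\nabla^2n_x|)^{-2}
\]
therefore sum to at most one. Set
\[
Z=\sum_{S,n}\pi(S,n)\,2^{-|S|}\exp\Big(c_0\sum_{x\in S}\xi_x(n_x)^2\Big).
\]
Independence and (\ref{gauss}) give $\Ex Z\le1$. Each summand is at most $Z$.
Take logarithms and apply Jensen's inequality.\done

\noindent{\em Proof of Theorem 1(b).}
We first ignite the site $o$. Assume $\zeta\ge\kappa+D$. While $h_o\le1$ we
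have $u_o\ge D$, so the drift of $\phi_o$ is at least $-b\phi_o^2$. Hence
$\phi_o\ge ae^{-bh_o}+X^b_o(h_o)$ during this time. Let
\[
I=\Big\{\sup_{y\le1}|B_o(y)|\le\min\big(1,\,ae^{-b}/(4\sigma)\big)\Big\}.
\]
On $I$, inequality (\ref{ou}) gives $\phi_o\ge ae^{-b}/2$ until $h_o=1$. Thus
$h_o(t_0)\ge1$ for $t_0=2e^b/a$.

By (\ref{ou}) we may choose $c_0$, independently of $a$, so that (\ref{gauss})
also holds conditionally on $I$. Take $Z$ from Lemma~\ref{count} with $n_*=0$,
so that $\Ex(Z\mid I)\le1$. Call $o$ {\em good} if $I$ occurs and $Z\le2$. This
has probability at least $p=\Prob(I)/2$.

Suppose that $o$ is good, $t\ge t_0$ and $\min h(t)\le e^N$. Join two sites of
$\{h(t)\ge1\}$ when their distance is at most two, and let $K$ be the component
of $o$. Let $S$ consist of $K$ and its neighbors, and put
$n=\lfloor h\rfloor\mathbf 1_K$. Then $S$ is connected, $|S|\le(2d+1)|K|$, and
$\nabla^2n=0$ outside $S$. In particular $\av{\nabla^2n}_S=0$.

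On $S$ and its neighbors we have $n=\lfloor h\rfloor$. Since
$u=\zeta+\kappa\nabla^2h$, inequality (\ref{low}) gives
\[
\gamma_+(\phi_x+\xi_x)\ge\zeta(1-e^{-\gamma_+})\mathbf 1_K(x)
+\kappa\nabla^2n_x-\kappa-D\qquad(x\in S).
\]
Set $V=\av{\phi+\xi}_S$. Averaging this inequality, and also using it to bound
$(\nabla^2n)_+$, we obtain
\[
\gamma_+V\ge\frac{\zeta(1-e^{-\gamma_+})}{2d+1}-\kappa-D,\qquad
\av{|\nabla^2n|}_S=2\av{(\nabla^2n)_+}_S\le C(1+V).
\]
Either $\min n=0$, or $|S|=N$ and $\min n\le e^N$. In both cases
Lemma~\ref{count} yields $\av{\xi}_S^2\le C\log(2+V)$, with $C$ independent of
$a$ and $\zeta$. For $\zeta$ above some $\zeta_+$, the number $V$ is so large
that
\[
\av{\phi}_S\ge V-\sqrt{C\log(2+V)}\ge1 .
\]
This is the first assertion.

If $\phi(0)\equiv a$, every site is good with probability at least $p$. The
sets $S$ of distinct components are disjoint. Hence $\sum_x\phi_x(t)$ is at
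least the number of good sites whenever $t\ge t_0$ and $\min h(t)\le e^N$.
Therefore $\Ex\av{\phi(t)}\ge p-e^{-N}\Ex\av{h(t)}$, and (\ref{lin}) completes
the proof.\done

\paragraph{Self-organization.}
{\em Proof of Theorem 1(c).}
Fix $t$ and let $g=h-\nu t$. The $\ell^1$ norm of $A^{-1}$ is $1/\epsilon$, and
$\nabla^2h=-Ag+\epsilon Pg$. So (\ref{cons}) gives
\[
\epsilon\av{|g|}\le\av{|u|}/\kappa,\qquad
\av{|\nabla^2h|}\le2\av{|u|}/\kappa .
\]
Apply Lemma~\ref{count} to the whole torus, with $n=\lfloor h\rfloor$ and
$n_*=\lfloor\nu t\rfloor$. Here
$|\min n-n_*|\le1+N\av{|u|}/(\kappa\epsilon)$. Using $N\ge\log(1/\epsilon)$ and
Jensen's inequality, we find
\begin{equation}\label{xi}
\Ex\av{\xi}\le C\sqrt{\log(2+\Ex\av{|u|})}.
\end{equation}
By (\ref{low}) and (\ref{up}), $|u|\le C(1+\phi+\xi)$. Together with
(\ref{xi}), this gives $\Ex\av{|u|}\le C_1(1+\Ex\av{\phi})$. Since
\[
\frac d{dt}\Ex\zeta=\kappa\epsilon(\nu-\Ex\av{\phi})
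\]
and $\nu\le1$, the mean density decreases whenever it exceeds $2C_1$. Enlarging
$\zeta_+$ if necessary, we obtain the upper bound.

By (\ref{up}), $u\ge-C(1+\xi)$. This, the upper bound just proved and
(\ref{xi}) show that $\Ex\av{|u|}$ is bounded in time. By (\ref{up}) again, so
is $\Ex\av{\phi}$. Hence $\Ex\av{h(T)}=\nu T+O(1)$ as $T\to\infty$.

Choose $m,a$ with $bR\ge\zeta_--\delta$, and let $\epsilon\le m$. Then
(\ref{energy}) and Lemma~\ref{fluct} give
\[
\nu\int_0^T\Ex\zeta\,dt\ge b\,\Ex\int_0^T\av{\phi^2}\,dt-O(1)
\ge bR\,\nu T-O(1).
\]
Divide by $\nu T$.\done

\section*{Limits of the universality class}

We now fix $b,\kappa,\sigma$ and let $D$ be small, so that $\beta=\kappa/D$ is
large. A rough picture suggests what to expect. A resting site with growth rate
$u$ is ignited with probability of order $Du$ per unit of input, and then
topples of order $u$ times. A quiet system should therefore remain stable up to
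$u\sim D^{-1/2}$. An active site, however, is rarely extinguished once $u$ is
moderately large, so a fully active system should survive at much lower
densities. We now prove this.

Mean-field hysteresis and stick-slip are familiar for interfaces with
viscoelastic couplings or stress overshoots \cite{visco}. Self-organized
bistability has been obtained from (\ref{lan}) by reversing the sign of $b$ and
adding a cubic term \cite{sob}. Here the equations are left unchanged and
$b>0$, so their noiseless transition is continuous.

Let $\rho$ be the norm of $P$ on functions of mean zero. We consider any
sequence of regular graphs with
\[
N\to\infty,\qquad\rho\le\beta^{-14}.
\]
Complete graphs qualify. So do random regular graphs of fixed degree
$z\ge5\beta^{28}$, for which $\rho\le2\sqrt{z-1}/z+o(1)$ with probability
tending to one \cite{friedman}. In this section constants depend only on
$b,\kappa,\sigma$. Put
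\[
\ell=\sqrt{\log\beta},\qquad U=c_*\sqrt\beta/\ell,\qquad\eta=\beta^{-10}.
\]
The FES is started from the mean-field value $\phi(0)\equiv\zeta/b$.

\begin{theorem}
There are $c_*,C_*,C>0$ such that, for all sufficiently large $\beta$ and every
fixed $T$, each of the following holds with probability tending to one as
$N\to\infty$.
\begin{itemize}
\item[(a)] In the FES with $C_*\ell\le\zeta\le U$, we have
$|\av{\phi(t)}-\zeta/b|\le C\ell<\zeta/2b$ for all $t\le T$.
\item[(b)] In the FES with $0\le\zeta\le U$, let $\tau$ be the first time at
which $\av{\phi}\le\eta$. If $\tau\le T$, then $\int_\tau^T\av{\phi}\,dt<1$.
\item[(c)] In the driven system with $\epsilon\le1/4$ and $\nu\le\eta/4$,
provided $T\ge T_0(\beta,\epsilon,\nu)$,
\[
\frac U2\le\frac1T\int_0^T\zeta(t)\,dt\le C\ell\sqrt\beta .
\]
\end{itemize}
\end{theorem}

The bounds in (a) and (b) do not depend on $T$. By (b), a run either keeps its
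activity above $\eta$ or has less than one toppling per site left to perform.
The second alternative holds for $0\le\zeta\le b\eta$, where $\tau=0$. By (a),
the first holds at $\zeta=C_*\ell$. Sustained activity therefore sets in by a
{\em jump} of at least $\eta$, at a density no larger than $C_*\ell$.

By (c), the driven density exceeds $C_*\ell$ by a factor of order at least
$\sqrt\beta/\log\beta$. This holds however small $\epsilon$ and $\nu$ are.

\paragraph{A priori bounds.}
In all three cases $\phi(0)=\zeta_0/b$ and $0\le\zeta_0\le U$. For $\beta>b$,
identity (\ref{key}) gives
\begin{equation}\label{sand}
u/\beta+X^\beta(h)\le\phi\le u/b+\kappa/b^2+X^b(h).
\end{equation}
Let $f=h-\av{h}$.

\begin{lemma}\label{apriori}
With probability tending to one, $\|f\|+\|u\|+\|\phi\|\le C\beta^2$ on $[0,T]$.
\end{lemma}

\noindent{\em Proof.}
Put $J_x(s)=\sup_n\xi_x(n)/(1+|n-s|)^{1/4}$. By (\ref{gauss}),
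$\Ex J_x(s)^4\le C$. By the law of large numbers we may assume that
$\av{J(s)^4}\le C$ for all integers $0\le s\le s_{\max}$, where $s_{\max}$ is
any fixed number.

Work up to a time $t\le T$ with $\av{h(t)}\le s_{\max}$, and let
$Q=1+\sup_{r\le t}\|f(r)\|$. Taking $s=\lfloor\av{h}\rfloor$ and using
Cauchy--Schwarz, we get $\|\xi\|\le CQ^{1/4}$ on $[0,t]$. From (\ref{sand}),
\[
\zeta\ge-CQ^{1/4},\qquad
\dot\zeta\le\kappa\epsilon(\nu+CQ^{1/4}-\zeta/\beta).
\]
Hence $|\zeta|\le C\beta Q^{1/4}$, and (\ref{sand}) then gives
$\av{\phi}\le C\beta Q^{1/4}$.

At every site, $u\phi\ge u^2/2\beta-C\beta(1+\xi)^2$. For $u\ge0$ this follows
from the lower bound in (\ref{sand}). For $u<0$ the upper bound gives
$|u|+\phi\le C(1+\xi)$, which suffices.

Next, $u-\zeta=-\kappa Af$, and $1/2\le A\le3/2$ on functions of mean zero.
Therefore
\[
\frac\kappa2\frac d{dt}\av{fAf}=\zeta\av{\phi}-\av{u\phi}
\le-\frac{\kappa^2}{4\beta}\av{fAf}+C\beta^2Q^{1/2}.
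\]
It follows that $Q^2\le C\beta^3Q^{1/2}$, that is, $Q\le C\beta^2$. The bounds
on $\|u\|$ and $\|\phi\|$ follow from $u=\zeta-\kappa Af$ and (\ref{sand}).
Finally $\av{h(t)}\le C\beta^2T$, so the level $s_{\max}=C\beta^2T+1$ is not
reached before time $T$.\done

Call a set of sites {\em negligible} if it contains a fraction at most
$C\beta^{-8}$ of them. By Cauchy--Schwarz, such a set contributes
$O(\beta^{-2})$ to the average of any function of norm $O(\beta^2)$. By
Lemma~\ref{apriori}, the sites with $|f_x|>\beta^6$ or $|u_x|>\beta^6$ form a
negligible set at each time.

Call $x$ {\em typical at level $s$} if
\[
|X^b_x(y)|\le C_2\ell\quad\text{and}\quad|X^\beta_x(y)|\le C_2\ell/\sqrt\beta
\qquad\text{for all }y\ge0\text{ with }|y-s|\le\beta^9 .
\]
By (\ref{ou}), the supremum of $|X^\gamma|$ over an interval of length
$1/\gamma$ exceeds $r$ with probability at most $Ce^{-c\gamma r^2}$. A union
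bound over $O(\beta^{10})$ intervals shows that, for large $C_2$, a site is
atypical with probability at most $\beta^{-8}$.

We may thus assume that the atypical sites are negligible at every integer
level $s\le s_{\max}$. From now on we work on this event and on that of
Lemma~\ref{apriori}. At every time $t\le T$, (\ref{sand}) gives
\begin{equation}\label{typ}
-C\ell\le u_x\le\beta\phi_x+C\ell\sqrt\beta
\quad\text{outside a negligible set.}
\end{equation}
Consequently
\begin{equation}\label{avg}
\av{u_-}\le C\ell,\qquad-C\ell\le\zeta\le\beta\av{\phi}+C\ell\sqrt\beta .
\end{equation}

\paragraph{The active branch.}
{\em Proof of Theorem 2(a).}
Let $\phi_*=\zeta/b$, and suppose that $\phi_*/2\le\av{\phi}\le2\phi_*$ on
$[0,t]$. We show that $|\av{\phi(t)}-\phi_*|\le C\ell$, with $C$ independent of
$C_*$. For large $C_*$ the assertion then follows by continuity.

At each site define
\[
Y(t)=\kappa\int_0^te^{-b(h(t)-h(r))}j\,dr\ge-\kappa/b,\qquad v=u-Y .
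\]
Differentiation gives $\dot Y=\kappa j-b\phi Y$ and $\dot v=b\phi(u-v)$.
Identity (\ref{key}) with $\gamma=b$ reads
\begin{equation}\label{Y}
\phi=\frac ub-\Big(\frac1b-\frac1\beta\Big)Y+X^b(h)
=\frac vb+\frac Y\beta+X^b(h).
\end{equation}

First let $t\ge3\beta^7$, and put $t_i=t-(3-i)\beta^7$ for $i=0,1,2,3$. Let
$e_x=|(P\phi)_x-\av{\phi}|$, so that $\|e\|\le\rho\|\phi\|\le C\beta^{-12}$.
Outside a negligible set, a site has three properties:
\begin{itemize}
\item it is typical at level $\lfloor\av{h(t)}\rfloor$;
\item $|f_x|\le\beta^6$ and $|u_x|\le\beta^6$ at all four times $t_i$;
\item $\int_{t_0}^te_x\,dr\le1$.
\end{itemize}
Fix such a site. On $[t_0,t]$ the mean height changes by at most
$6\phi_*\beta^7$, so $|X^b(h)|\le C_2\ell$ throughout this interval. By
(\ref{Y}) and $\phi\ge0$, we also have $|Y|+|v|\le C\beta^6$ at the times
$t_i$. We now bound $u$, $\phi$ and $Y$ in turn.

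By (\ref{sand}),
\[
\dot u=\kappa(P\phi-\phi)\ge\frac\kappa b\Big(\frac\zeta2-C\ell-u\Big)
-\kappa e_x .
\]
The value at $t_0$ is damped by a factor $\exp(-\kappa\beta^7/b)$ by time
$t_1$. So $u\ge\zeta/3$ on $[t_1,t]$ if $C_*$ is large.

Next, $h(t_2)-h(t_1)\ge\phi_*\beta^7/2-2\beta^6\ge\beta^6$. The equation for
$v$ then gives $v\ge\zeta/3-1$ on $[t_2,t]$. By (\ref{Y}), $\phi\ge\phi_*/4$
there.

Finally, on $[t_2,t]$ and whenever $Y\ge0$,
\[
\dot Y\le2\kappa\phi_*+\kappa e_x-b\phi_*Y/4 .
\]
Therefore $Y(t)\le8\kappa/b+\kappa+1$.

If $t<3\beta^7$, take $t_0=t_1=t_2=0$ and $t_3=t$. Since $u(0)=v(0)=\zeta$ and
$Y(0)=0$, the same three bounds hold with no waiting time.

In both cases (\ref{Y}) gives $|\phi_x(t)-u_x(t)/b|\le C\ell$ outside a
negligible set. Average over $x$ and use the conservation of $\av{u}$.\done

\paragraph{The quiet branch.}
The next lemma shows that low activity cannot recover at densities up to $U$,
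whatever the earlier history of the run.

\begin{lemma}\label{quiet}
Let $c_*$ be small enough and $\beta$ large. Fix $1\le s\le4U/\kappa$ and a
stopping time $\tau$. With probability tending to one, the following
implication holds. If $\tau\le T$, $\av{\phi(\tau)}\le\eta$ and
$\zeta(\tau)\le U$, then
\[
\av{h(t)-h(\tau)}<s\qquad\text{for all }t\in[\tau,T]
\text{ with }\epsilon\nu(t-\tau)\le s .
\]
\end{lemma}

\noindent{\em Proof.}
We begin with an estimate for one Brownian motion. For $\alpha>0$ and
$\theta\ge0$, let
\[
H=\inf\{y\ge0:\ \alpha+\theta y-\kappa y^2/2+\sigma B(y)<0\}.
\]
All moments of $H$ are finite. We claim that
\begin{equation}\label{hit}
\Ex H\le C\alpha(1+\theta^2).
\end{equation}
Drop the quadratic term and use the first-passage law of Brownian motion with
drift. With $\Phi$ the normal distribution function,
\[
\Prob(H>y)\le\Phi\Big(\frac{\theta y+\alpha}{\sigma\sqrt y}\Big)
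-e^{-2\theta\alpha/\sigma^2}\Phi\Big(\frac{\theta y-\alpha}{\sigma\sqrt y}\Big)
\le C\alpha(\theta+y^{-1/2}).
\]
For $y_1=4(1+\theta)/\kappa$ this gives
$\Ex\min(H,y_1)\le C\alpha(1+\theta^2)$. Optional stopping gives
$\kappa\Ex H^2/2=\alpha+\theta\Ex H$. Since $H\le\min(H,y_1)+H^2/y_1$, we
obtain $\Ex H\le2\Ex\min(H,y_1)+\alpha$. This proves (\ref{hit}).

Now condition on the past at time $\tau$. Knight's theorem, applied to
$M_x(\tau+\cdot)-M_x(\tau)$, supplies independent Brownian motions $B'_x$.
Define $H_x$ as above from $B'_x$, with
\[
\alpha=\beta^{-2}+3Ds\le Cs/\beta,\qquad\theta_x=u_x(\tau)_++3\kappa s .
\]
Let $S$ be the set of sites with $\phi_x(\tau)\le\beta^{-2}$ and
$u_x(\tau)\le C\ell\sqrt\beta$. Its complement is negligible, by Markov's
inequality and (\ref{typ}). By (\ref{avg}), $\av{u(\tau)_+}\le U+C\ell$. Thus,
for $c_*\le1$ and large $\beta$,
\[
\frac1N\sum_{x\in S}(1+\theta_x^2)\le1+C\ell\sqrt\beta\,(U+C\ell)+CU^2
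\le Cc_*\beta .
\]
By (\ref{hit}), the conditional mean of $N^{-1}\sum_SH_x$ is at most $Cc_*s$.
Choose $c_*$ so that this is at most $s/4$. The $H_x$ with $x\in S$ are
conditionally independent, with variances bounded uniformly in $N$. Hence
$N^{-1}\sum_SH_x\le s/2$ with probability tending to one.

Suppose that $g=h(t)-h(\tau)$ has $\av{g}=s$ at some time $t$ in the stated
range. Lemma~\ref{apriori} gives $\|g-s\|\le C\beta^2$, so
$\|Pg-s\|\le C\beta^{-12}$. The sites with $(Pg)_x>2s$ are therefore
negligible.

Any other site has received an input
$(1-\epsilon)(Pg)_x+\epsilon\nu(t-\tau)\le3s$ since time $\tau$. Take such a
site $x$ in $S$. For $r\in[\tau,t]$ put $y=h_x(r)-h_x(\tau)$. Then
$u_x(r)\le\theta_x-\kappa y$, and integrating (\ref{lan}) yields
\[
0\le\phi_x(r)\le\alpha+\theta_xy-\kappa y^2/2+\sigma B'_x(y).
\]
Hence $g_x\le H_x$. Averaging over all sites gives $s\le s/2+C\beta^{-2}$, a
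contradiction.\done

\noindent{\em Proof of Theorem 2(b) and (c).}
Part (b) is Lemma~\ref{quiet} with $\epsilon=0$ and $s=1$.

For (c), equations (\ref{cons}) and (\ref{avg}) give
\begin{equation}\label{total}
\int_0^T\av{\phi}\,dt\le\nu T+C\ell/\epsilon .
\end{equation}
With (\ref{avg}), this proves the upper bound for large $T$.

For the lower bound take $s=4U/\kappa$. Start a {\em loading period}, of
duration $s/(\epsilon\nu)$, at the first time at which $\av{\phi}\le\eta$ and
$\zeta\le U$. When it ends, start the next one by the same rule. The number of
periods starting before $T$ is bounded independently of $N$, so
Lemma~\ref{quiet} applies to all of them simultaneously.

A time $r$ after the start of a period, (\ref{cons}) and (\ref{avg}) give
\[
\zeta\ge-C\ell+\kappa\epsilon\nu r-\kappa\epsilon s .
\]
The average of $\zeta$ over a complete period is therefore at least
$\kappa s(\frac12-\epsilon)-C\ell\ge U-C\ell$.

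Outside the periods, either $\zeta>U$ or $\av{\phi}>\eta$. By (\ref{total}),
the times with $\av{\phi}>\eta$ and a possible incomplete last period have
total length at most $T/4+O(1)$ as $T\to\infty$. At those times we still have
$\zeta\ge-C\ell$. The time average of $\zeta$ is thus at least
$(\frac34-o(1))U-C\ell$, which exceeds $U/2$ for large $\beta$ and $T$.\done

\section*{Conclusions and open problems}

The Langevin equations of \cite{source} have an absorbing and an active phase
on every hypercubic lattice, for all positive couplings. Under slow driving
their density stays within the same bounds, away from the mean-field threshold.
The proofs use neither the abelian property nor the no-passing rule.

The stronger expectations attached to these equations need further hypotheses.
The system of Theorem 2 is stochastic, has nearest-neighbor interactions and
infinitely many absorbing states, and couples its activity linearly to one
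static conserved field. Its transition is nevertheless discontinuous, and slow
driving does not bring it to the fixed-energy threshold. The usual argument for
equality assumes that the driven system is active whenever its density exceeds
that threshold. Lemma~\ref{quiet} shows that this step can fail.

We close with the questions that these results leave open:
\begin{itemize}
\item Whether the transition on $\mathbb Z^d$ occurs at a single density, equal
to the driven one, when $b\ne\beta$. Theorem 1 only places both in a common
interval.
\item Whether the discontinuity survives on $\mathbb Z^d$. The proof of
Theorem 2 uses expansion, and on a lattice large droplets of one phase might
invade the other. Our result does not contradict the exponents measured in low
dimensions.
\item Which couplings produce a discontinuous transition on expanders.
\item Whether the one-loop lower bound for $d\ge3$ is asymptotically exact.
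\end{itemize}

\end{document}
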